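# A SHORT PROOF OF THE DETERMINANT EXPRESSIONS FOR HYPERELLIPTIC FUNCTIONS IN GENUS THREE

Claude

*Autonomous unpublished manuscript*

*Mathematics Subject Classification:* 11G30, 14H42, 14H45

## 1. *Introduction*

Two classical identities connect the Weierstrass function $\sigma(u)$ with the coordinates $x=\wp(u)$, $y=\frac12\wp'(u)$ of an elliptic curve. Write $\varphi_0,\varphi_1,\varphi_2,\dots$ for the monomials $1,x,y,x^2,xy,\dots$. Frobenius and Stickelberger [**4**] proved a formula equivalent to

$$
(-1)^{n(n-1)/2}\,
\frac{\sigma(u_0+\cdots+u_n)\prod_{i<j}\sigma(u_i-u_j)}{\sigma(u_0)^{n+1}\cdots\sigma(u_n)^{n+1}}
=\det\bigl(\varphi_k(u_i)\bigr)_{0\le i,k\le n}.
\tag{1.1}
$$

Its confluent form is the formula of Kiepert [**7**],

$$
(-1)^{n-1}\,1!\,2!\cdots(n-1)!\,\frac{\sigma(nu)}{\sigma(u)^{n^2}}
=\det\Bigl(\frac{d^i\varphi_k}{du^i}\Bigr)_{1\le i,k\le n-1}.
\tag{1.2}
$$

Ônishi [**11**, Theorems 3.2 and 4.2] extended both to hyperelliptic curves of genus three. The purpose of this note is to give a short proof of his two theorems.

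Let $C$ be the smooth projective curve $y^2=f(x)$, where $f$ is monic of degree $7$ with distinct roots, and let $\infty$ be its point at infinity. Let $\widetilde C\subset\mathbf C^3$ be the set of all vectors

$$
u=(u^{(1)},u^{(2)},u^{(3)})=\int_\infty^{P}(1,\,x,\,x^2)\,\frac{dx}{2y},
$$

for all $P\in C$ and all paths. We write $(x(u),y(u))$ for $P$. In genus three the quotient in (1.1) is replaced by

$$
F(u_0,\dots,u_n)=
\frac{\sigma(u_0+\cdots+u_n)\prod_{i<j}\sigma_3(u_i-u_j)}{\sigma_2(u_0)^{n+1}\cdots\sigma_2(u_n)^{n+1}},
\qquad u_0,\dots,u_n\in\widetilde C.
\tag{1.3}
$$

Here $\sigma$ is the sigma function of $C$, and subscripts on $\sigma$ denote partial derivatives. The main theorem says that for $n\ge2$ this is again a determinant of monomials in $x$ and $y$. We prove it with the exact sign $(-1)^{n(n+1)/2}$, which is missing from the preprint [**11**] (see Remark 3.2).

The proof rests on two observations. First, $\sigma(u_0+u_1+u_2)$ vanishes on six evident surfaces in $\widetilde C^3$ and nowhere else. The functions $\sigma_3(u_0+u_1)$ and $-\sigma_2(u_0)$ are Taylor coefficients of this one function, so its factorization tells us all we need about them. Second, $F$ is alternating in $n+1$ variables, and in each variable it lies in a fixed vector space of dimension $n+1$. This forces it to be a constant multiple of a determinant. Section 2 contains the first step and Section 3 the second. Section 4 deduces the analogue of (1.2).

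The earlier proofs known to us need more preparation. The one in [**11**] uses an explicit Taylor expansion of $\sigma$, the singular locus of the theta divisor, the solution of Jacobi's inversion problem by the functions $\wp_{jk}$, and the theorem of the square. It treats two, three and four points separately and then proceeds by induction, matching zeroes by Abel's theorem. Ônishi's later proof for every genus [**12**] is also inductive. It starts from the theorem that the leading part of $\sigma$ is a Schur polynomial, and from a study of the vanishing of derivatives of $\sigma$. Nakayashiki [**9**] proved a formula for all $(n,s)$ curves in which a modified prime form takes the place of $\sigma_2$ and $\sigma_3$. To recover (1.3) one must identify that function with derivatives of $\sigma$, which Nakayashiki and Yori [**10**] did through the Schur expansion of tau functions. The papers [**5**] and [**6**] take these formulae as input. We use only textbook properties of Riemann's theta function, listed as (A)–(D) below. No expansion of $\sigma$ is assumed, no prime form is constructed, and there is no induction on $n$.

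Several ingredients have antecedents. The argument by alternation is a known way to prove determinant identities for theta functions; Anderson [**1**, §2.5] uses it for an identity of Fay [**3**, Chapter II]. Lemma 2.1 is a special case of the classical description of the pull-back of the theta divisor to a power of the curve. Finding the leading term of $\sigma$ from its zeroes is in the spirit of [**2**], where the Schur–Weierstrass polynomials are characterized by an analogue of Riemann's vanishing theorem. Lemma 2.2 and the assertions on $\sigma_2$ in Lemma 2.3 are Lemmas 2.10 and 2.8 of [**11**], proved here differently. The limiting process of Section 4 is the one indicated in [**11**].

In a local expansion, dots stand for terms of higher order. All identities are understood as identities of meromorphic functions.

## 2. *The Sigma Function on Sums of Three Points*

Let $\Lambda\subset\mathbf C^3$ be the period lattice. The set $\widetilde C$ is a connected Riemann surface, $\widetilde C/\Lambda=C$, and the points over $\infty$ are those of $\Lambda$. The involution $(x,y)\mapsto(x,-y)$ shows that $-\widetilde C=\widetilde C$. Along $\widetilde C$ we have

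$$
du=(x^{-2},\,x^{-1},\,1)\,du^{(3)}.
\tag{2.1}
$$

Choose a local parameter $s$ at $\infty$ with $x=s^{-2}$ and $y=-s^{-7}+\cdots$. Then $du^{(3)}=(1+\cdots)\,ds$. Hence $t=u^{(3)}$ is a local parameter on $\widetilde C$ at the origin, it changes sign with $u$, and

$$
x=t^{-2}+\cdots,\qquad y=-t^{-7}+\cdots,\qquad u=\bigl(0,\ \tfrac13t^3,\ t\bigr)+O(t^4).
\tag{2.2}
$$

For a point $u_i\in\widetilde C$ near the origin we put $t_i=u_i^{(3)}$.

The sigma function is

$$
\sigma(z)=c\,e^{Q(z)}\,\theta[\delta]\bigl(\omega'^{-1}z;\ \omega'^{-1}\omega''\bigr),\qquad z\in\mathbf C^3.
$$

Here $\omega',\omega''$ are the period matrices for a symplectic homology basis, and $\delta$ is the half-integer characteristic of Riemann's constant for the base point $\infty$. The quadratic form $Q$ is built from periods of the second kind, and its shape will not matter. The constant $c\ne0$ will be fixed after Lemma 2.3.

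We use the following classical facts (see [**8**], Chapter II, §§1–3, and Chapter IIIa, §5). The first comes from the theta series, the next two are contained in Riemann's theorem on its zeroes, and the last is Jacobi's theorem.

- **(A)** The function $\sigma$ is entire, not identically zero, and either even or odd. For each $\ell\in\Lambda$ there is a polynomial $A_\ell$ of degree at most one such that $\sigma(z+\ell)=e^{A_\ell(z)}\sigma(z)$.
- **(B)** $\sigma(u+v)=0$ for all $u,v\in\widetilde C$.
- **(C)** For fixed $z\in\mathbf C^3$, the function $u\mapsto\sigma(u+z)$ on $\widetilde C$ either vanishes identically or has exactly three zeroes modulo $\Lambda$, counted with multiplicity.
- **(D)** Every point of $\mathbf C^3$ is a sum of three points of $\widetilde C$.

**Lemma 2.1.** *The divisor of $\sigma(u_0+u_1+u_2)$ on $\widetilde C^3$ is the sum of the six smooth surfaces*

$$
u_i\in\Lambda\quad(0\le i\le2),\qquad u_i+u_j\in\Lambda\quad(0\le i<j\le2),
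$$

*each taken with multiplicity one.*

*Proof.* The function is not identically zero by (D), and it vanishes on the six surfaces by (B). Subtract them once from its divisor, and call the remaining effective divisor $E$.

For general $(u_1,u_2)$, the zeroes $u_0=0,-u_1,-u_2$ exhaust the three allowed by (C). So $E$ does not meet the curve $\widetilde C\times\{(u_1,u_2)\}$. Now apply Hurwitz's theorem on limits of zero-free functions to a local equation of $E$. It shows that, for every $(u_1,u_2)$, this connected curve is either disjoint from $E$ or contained in $E$. By symmetry the same holds in the other two directions. If $E$ contained a point, then by changing one coordinate at a time we would find that it contains all of $\widetilde C^3$. Hence $E=0$. ∎

**Lemma 2.2.** *Fix $u\in\widetilde C$, and let $v\in\widetilde C$ be near the origin with $t=v^{(3)}$. Then*

$$
\sigma_3(u+v)=-\sigma_2(u)\,t^2+O(t^3).
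$$

*Proof.* By (B), (2.2) and Taylor's formula,

$$
0=\sigma(u+v)=\sigma(u)+\sigma_3(u)\,t+\tfrac12\sigma_{33}(u)\,t^2+\bigl(\tfrac13\sigma_2(u)+\tfrac16\sigma_{333}(u)\bigr)t^3+O(t^4).
$$

Thus $\sigma_3(u)=\sigma_{33}(u)=0$ and $\sigma_{333}(u)=-2\sigma_2(u)$. Substitute these values into

$$
\sigma_3(u+v)=\sigma_3(u)+\sigma_{33}(u)\,t+\tfrac12\sigma_{333}(u)\,t^2+O(t^3).\qquad∎
$$

**Lemma 2.3.** *Put $h=\sigma_{13}(0)$.*

(1) *The function $\sigma_2$ has no zero on $\widetilde C\setminus\Lambda$.*

(2) *We have $h\ne0$ and $\sigma_{23}(0)=\sigma_{33}(0)=0$.*

(3) *For $u_0,u_1,u_2\in\widetilde C$ near the origin,*

$$
\begin{aligned}
\sigma(u_0+u_1+u_2)&=t_0t_1t_2(t_0+t_1)(t_0+t_2)(t_1+t_2)\,(h+\cdots),\\
\sigma_3(u_0+u_1)&=t_0^2t_1^2(t_0+t_1)\,(h+\cdots),\\
\sigma_2(u_0)&=-t_0^3\,(h+\cdots).
\end{aligned}
$$

*Proof.* Let $u_0\in\widetilde C$ be arbitrary and let $u_1,u_2$ be near the origin. By Lemma 2.1,

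$$
\sigma(u_0+u_1+u_2)=t_1t_2(t_1+t_2)\,G(u_0,t_1,t_2),
$$

where $G$ is holomorphic and its divisor consists of the three surfaces involving $u_0$. Differentiate with respect to $t_2$ at $t_2=0$, and then use Lemma 2.2. This gives

$$
\sigma_3(u_0+u_1)=t_1^2\,G(u_0,t_1,0),\qquad \sigma_2(u_0)=-G(u_0,0,0).
$$

The second equality proves (1).

When $u_0$ is also near the origin, $G=t_0(t_0+t_1)(t_0+t_2)H(t_0,t_1,t_2)$ with $H$ holomorphic and $H(0)\neq0$. This proves (3) with $H(0)$ in place of $h$. In particular,

$$
\sigma_3(u_0+u_1)=t_0^2t_1^2(t_0+t_1)\,H(t_0,t_1,0).
$$

Differentiate this with respect to $t_0$ and then put $u_1=-u_0$. By (2.1),

$$
h\,x(u_0)^{-2}+\sigma_{23}(0)\,x(u_0)^{-1}+\sigma_{33}(0)=t_0^4\,H(t_0,-t_0,0).
$$

Since $x(u_0)^{-1}=t_0^2+\cdots$, we obtain in turn $\sigma_{33}(0)=0$, $\sigma_{23}(0)=0$ and $h=H(0)$. ∎

From now on we choose $c$ so that $h=1$. This is the normalization of [**11**], where the coefficient of $z^{(1)}z^{(3)}$ in $\sigma(z)$ is $1$. Since $h\ne0$, the function $\sigma$ is not odd, so it is even by (A). Therefore $\sigma_3$ is odd, and Lemma 2.3(2) gives

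$$
\sigma_3(z)=z^{(1)}+O(|z|^3).
\tag{2.3}
$$

## 3. *The Formula of Frobenius–Stickelberger Type*

The meromorphic functions on $C$ with no pole outside $\infty$ are the polynomials in $x$ and $y$. They have the basis

$$
\varphi_0,\varphi_1,\varphi_2,\ldots=1,\ x,\ x^2,\ x^3,\ y,\ x^4,\ xy,\ x^5,\ x^2y,\ \dots,
$$

whose pole orders are $d_0=0$, $d_1=2$, $d_2=4$, and $d_k=k+3$ for $k\ge3$. So for $n\ge2$, those with a pole of order at most $n+3$ form the space

$$
V=\mathbf C\varphi_0\oplus\cdots\oplus\mathbf C\varphi_n.
$$

By (2.2) we have $\varphi_k=(-t)^{-d_k}+\cdots$.

**Theorem 3.1** (Ônishi). *Let $n\ge2$ and $u_0,\dots,u_n\in\widetilde C$. Then*

$$
(-1)^{n(n+1)/2}\,
\frac{\sigma(u_0+\cdots+u_n)\prod_{i<j}\sigma_3(u_i-u_j)}{\sigma_2(u_0)^{n+1}\cdots\sigma_2(u_n)^{n+1}}
=\det\bigl(\varphi_k(u_i)\bigr)_{0\le i,k\le n}.
$$

*Equivalently, the sign may be dropped if every $\sigma_3(u_i-u_j)$ is replaced by $\sigma_3(u_j-u_i)$.*

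*Proof.* Let $F$ be the quotient (1.3) and let $\Delta$ be the determinant.

*Step 1: for fixed $u_1,\dots,u_n\notin\Lambda$, the function $u_0\mapsto F$ belongs to $V$.* Differentiating (A) shows that $\sigma_k(z+\ell)=e^{A_\ell(z)}\sigma_k(z)$ whenever $\sigma(z)=0$. By (B), this applies to $z=u_0$ and to $z=u_0-u_j$. So replacing $u_0$ by $u_0+\ell$ multiplies $F$ by the exponential of

$$
A_\ell(u_0+\cdots+u_n)+\sum_{j=1}^nA_\ell(u_0-u_j)-(n+1)A_\ell(u_0).
$$

This is zero because $A_\ell$ has degree at most one. Hence $u_0\mapsto F$ is a meromorphic function on $C$. By Lemma 2.3(1) it has no pole outside $\infty$. At $u_0=0$, the denominator vanishes to order $3(n+1)$ by Lemma 2.3(3), and each of the $n$ factors $\sigma_3(u_0-u_j)$ vanishes to order at least $2$ by Lemma 2.2. The pole therefore has order at most $3(n+1)-2n=n+3$.

*Step 2: $F$ is a constant multiple of $\Delta$.* Since $\sigma_3$ is odd, $F$ is alternating in $u_0,\dots,u_n$. By Step 1 it then belongs to $V$ in each variable. Expanding in one variable after another, we get

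$$
F=\sum_{0\le k_0,\dots,k_n\le n}a_{k_0\dots k_n}\,\varphi_{k_0}(u_0)\cdots\varphi_{k_n}(u_n)
$$

with uniquely determined constants. These are alternating in their $n+1$ indices. Hence $F=a\Delta$, where $a=a_{01\dots n}$.

*Step 3: the constant.* Expand at the origin, and order the monomials $t_0^{m_0}\cdots t_n^{m_n}$ lexicographically by $(m_n,\dots,m_0)$. The least term of a product is the product of the least terms. By Lemma 2.3(3), the least terms of

$$
\sigma(u_0+\cdots+u_n),\qquad \sigma_3(u_i-u_j)\ \ (i<j),\qquad \sigma_2(u_i)
$$

are $t_0^3t_1^2t_2$, $\ t_i^3t_j^2$ and $-t_i^3$, respectively. For the first of these, note that the terms free of $t_3,\dots,t_n$ precede all others and add up to $\sigma(u_0+u_1+u_2)$. So the least term of $F$ has coefficient $(-1)^{(n+1)^2}=(-1)^{n+1}$.

Since the $d_k$ increase strictly, the least term of $\Delta$ comes from the diagonal and equals $\prod_k(-t_k)^{-d_k}$. Now

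$$
d_0+\cdots+d_n=\tfrac12n(n+1)+3(n+1)-6,
$$

and comparison of the two coefficients gives $a=(-1)^{n(n+1)/2}$. ∎

**Remark 3.2.** Theorem 3.2 of the preprint [**11**] is printed as $F=\Delta$. The discrepancy begins with the case $n=2$, which is Lemma 3.3 there. The Laurent expansion in its proof omits the minus sign of $\sigma_2(u)^3=-t^9+\cdots$. No other normalization of $\sigma$ removes the sign, because the cases $n=2$ and $n=3$ would require both $h^5=-1$ and $h^9=1$. The corrected sign yields Theorem 4.2 of [**11**] exactly as printed, as we now show.

## 4. *The Formula of Kiepert Type*

For $u\in\widetilde C$ put $\psi_n(u)=\sigma(nu)/\sigma_2(u)^{n^2}$.

**Theorem 4.1** (Ônishi). *Let $n\ge3$ and $j\in\{1,2,3\}$, and let $D=d/du^{(j)}$ denote differentiation along $\widetilde C$. Then*

$$
1!\,2!\cdots(n-1)!\ \psi_n(u)=x(u)^{(j-1)n(n-1)/2}\,\det\bigl(D^i\varphi_k(u)\bigr)_{1\le i,k\le n-1}.
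$$

*Proof.* It suffices to treat points $u$ with $x(u)\ne0,\infty$. At such a point $s=u^{(j)}$ is a local parameter. Take $u_0,\dots,u_{n-1}$ near $u$, with parameters $s_0,\dots,s_{n-1}$. Theorem 3.1 for these $n$ points gives

$$
\frac{\sigma(u_0+\cdots+u_{n-1})}{\sigma_2(u_0)^n\cdots\sigma_2(u_{n-1})^n}
\prod_{p<q}\frac{\sigma_3(u_q-u_p)}{s_q-s_p}
=\frac{\det\bigl(\varphi_k(u_i)\bigr)_{0\le i,k\le n-1}}{\prod_{p<q}(s_q-s_p)}.
$$

Let all the points tend to $u$. By (2.3) and (2.1), each of the $n(n-1)/2$ factors of the product on the left tends to $du^{(1)}/du^{(j)}=x(u)^{1-j}$. So the left side tends to $\psi_n(u)\,x(u)^{(1-j)n(n-1)/2}$.

By row operations, the right side is the determinant whose $(i,k)$ entry is the divided difference of $\varphi_k$ at $s_0,\dots,s_i$. It therefore tends to $\det\bigl(D^i\varphi_k(u)/i!\bigr)_{0\le i,k\le n-1}$. The first column of this matrix has entries $1,0,\dots,0$, and expanding along it gives the formula. ∎
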